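\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\begin{center}
{\LARGE Overlap-free words and the word problem\\
for the free Burnside semigroups satisfying $x^2=x^3$\\[3pt]
with any number of generators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Plyushchenko and Shur solved the word problem for those elements of the two-generated free Burnside semigroup satisfying $x^2=x^3$ that are represented by almost overlap-free words. We solve it over every finite alphabet, and for a larger set of elements: all divisors of the elements represented by overlap-free words. Two explicit length-reducing rules bring every word representing such an element to a unique normal form, which can be computed in quadratic time. All these elements are regular languages, as Brzozowski's conjecture predicts. The word problem for arbitrary elements remains open.
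\end{abstract}

\section*{Introduction}

An element of the free Burnside semigroup satisfying $x^n=x^{n+m}$ is a class of words that can be transformed into each other by exchanging $n$-th and $(n{+}m)$-th powers. The two central questions are whether the word problem is decidable and whether every class is a regular language; for $m=1$ the second question is known as Brzozowski's conjecture~\cite{Brz}. For $n\ge3$ both answers are positive, by the work of de~Luca and Varricchio~\cite{LV}, McCammond~\cite{McC}, do~Lago~\cite{Lago}, and Guba~\cite{Guba}. The case $n=1$ reduces to Burnside groups. For the identity $x^2=x^3$ both questions are open. The survey~\cite{LS} gives the history.

The partial results on $x^2=x^3$ concern two generators. Plyushchenko~\cite{P09} proved that a class contains at most one overlap-free word. Plyushchenko and Shur~\cite{PS1} extended this to almost overlap-free words and solved the word problem for their classes in linear time; in~\cite{PS2} they showed that these classes are regular. Plyushchenko~\cite{P11} also reduced both general questions to the case of two generators, but that reduction concerns the problems as a whole. The method of~\cite{PS1} rests on the description of binary overlap-free words by the Thue--Morse morphism, which is specific to two letters. Over two letters the number of overlap-free words grows polynomially, while over three letters it grows exponentially.

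In this paper we treat all alphabets at once. We first fix the terminology.

Let $\Sigma$ be an arbitrary finite alphabet and $\lambda$ the empty word. We write $\sim$ for the least congruence on $\Sigma^*$ such that $Z^2\sim Z^3$ for all words $Z$, and $[W]$ for the class of $W$. An \emph{overlap of period $P$} is a word of length $2P+1$ having the period $P\ge1$. A word is \emph{overlap-free} if none of its factors is an overlap, and \emph{almost overlap-free} if none of its proper factors is.

We call a word \emph{tame} if it is a factor of a word equivalent to an overlap-free word. Every almost overlap-free word is tame: if it is an overlap, then it is a prefix of some $Z^3$ with $Z^2$ overlap-free. Already over two letters there are further tame classes. For instance, the class $[ababaa]$ contains no almost overlap-free word~\cite{PS1}, but $ababaa$ is a factor of $bababaa\sim babaa$.

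Consider the following two rules, where $X,Y,Z\in\Sigma^+$:
\begin{align}
Z^3&\ \longrightarrow\ Z^2,\tag{R1}\\
(YX)^2\,(XY)^2X\,(XY)^2&\ \longrightarrow\ (YX)^2(XY)^2.\tag{R2}
\end{align}
Both preserve the class of a word. For (R2), put $Z=(XY)^2X$. Then $(YX)^2\sim YZ$ and $(XY)^2\sim ZY$, so the two sides are equivalent to $YZ^3Y$ and $YZ^2Y$.

\begin{theorem}\label{T1}
Let $\Sigma$ be any finite alphabet and let $W\in\Sigma^*$ be tame.

\textup{1)} If the rules \textup{(R1)} and \textup{(R2)} are applied to any word of $[W]$, in any order and as long as possible, the result is always the same. It is the unique shortest word of $[W]$.

\textup{2)} The factors of the words from $[W]$ fall into finitely many classes, and $[W]$ is a regular language.

\textup{3)} The class $[W]$ contains at most one almost overlap-free word, unless $W\sim cc$ for a letter $c$. In that case it contains two, namely $cc$ and $ccc$.
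\end{theorem}

\begin{theorem}\label{T2}
Over any finite alphabet, if at least one of the words $U$, $V$ is tame, then it can be decided whether $U\sim V$ in time $O(n^2)$, where $n=\max\{|U|,|V|\}$.
\end{theorem}

For two letters, statement 3) is Theorem~1 of~\cite{PS1}, and on the classes covered there the algorithm of~\cite{PS1} is faster than ours. Our proofs do not use the results of~\cite{P09,PS1,PS2}.

The general plan comes from de~Luca and Varricchio~\cite{LV} and do~Lago~\cite{Lago}. One shortens the defining relations by cancelling letters at their ends, and one obtains a confluent rewriting system provided that the shortened words keep their least periods (do~Lago's \emph{stability}). The computation behind (R2) occurs for $X=a$, $Y=b$ in~\cite{PS1}, where it justifies a reduction due to Bakirov and Sukhanov. The new ingredient is Proposition~\ref{main}, which shows that only two kinds of periodic words matter for tame classes.

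The paper has four sections. Sect.~\ref{tools} sets up the rewriting system, Sect.~\ref{cyc} contains the main combinatorial argument, and Sect.~\ref{pf} proves Theorem~\ref{T1}. In Sect.~\ref{alg} we give the algorithm and indicate where the method stops.

\section{The main tools}\label{tools}

The letters of a word are numbered by consecutive integers, starting from 1 if the word is finite. We write $[g,h]$ for the occurrence of the factor formed by the letters number $g+1,\dots,h$; it \emph{starts at} $g$ and \emph{ends at} $h$. We write $Z^\infty$ for the two-sided infinite word $\cdots ZZZ\cdots$, considered up to a shift. If $Z$ is primitive, $Z^\infty$ is called a \emph{cycle of period} $|Z|$. All notions below are invariant under reversal of words, and ``by symmetry'' refers to reversal.

We use the Fine--Wilf theorem~\cite{FW}: a word of length at least $P+Q$ with periods $P$ and $Q$ has the period $\gcd(P,Q)$. In particular, the square of a primitive word $Z$ has least period $|Z|$. We also use two standard facts. If two factors with period $P$ share at least $P$ letters, their union has period $P$. In a cycle of period $p$, the distance between two occurrences of a word of length at least $p$ is a multiple of $p$.

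\subsection{Simple and compound cycles}

\begin{observation}\label{compl}
Let a two-sided infinite word have period $p$, and let its factor $[g,h]$ have period $P<p$. Put $e=p-P$. Then $[g+P,h+e]$ has period $e$. If $h-g>p$, the latter factor is longer than $2e$ and so contains an overlap of period $e$.
\end{observation}

Indeed, for $g+P<k\le h$ the letters number $k$, $k-P$, and $k-P+p$ are equal.

If $Z\ne\lambda$ and $Z^2$ is overlap-free, we call the cycle $Z^\infty$ \emph{simple}.

\begin{lemma}\label{simple}
Let $Z^\infty$ be a simple cycle of period $q$.

\textup{1)} It contains no overlap of period less than $q$. Hence its factors of length at most $2q$ are overlap-free.

\textup{2)} A factor having a period less than $q$ has length at most $q$.

\textup{3)} A factor of length $2q+1$ has no period $Q\le 2q$ except $q$ and $2q$.
\end{lemma}

\begin{proof}
Let $Z^2=[-q,q]$. An overlap of period $P<q$ can be translated to $[g,h]$ with $-q\le g<0$, and then $h>q$. So $[-1,q]$ has period $P$. By Observation~\ref{compl}, $[-1-e,e]$ is an overlap for $e=q-P$. It lies in $Z^2$, a contradiction. This proves 1), and 2) follows by Observation~\ref{compl}. If $[0,2q+1]$ has a period $Q$ with $q<Q<2q$, then $[0,q+1]$ has the period $Q-q$. Thus 3) follows from 2).
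\end{proof}

Now let $X,Y\in\Sigma^+$ be such that the word $J=(YX)^2(XY)^2$ is overlap-free. Put
\[
Z=(XY)^2X,\qquad P=|XY|,\qquad q=|Z|,
\]
so that $2P<q<3P$. We call $Z^\infty$ a \emph{compound} cycle. The occurrences $[kq,kq+q]$ of $Z$ are its \emph{blocks}, the positions $kq$ are its \emph{boundaries}, and $J=[-2P,2P]$ is its \emph{junction}. The squares of the conjugates of $XY$ are its \emph{special squares}. They are overlap-free, because the cycle $(XY)^\infty$ is simple.

\begin{lemma}\label{compound}
In a compound cycle the following statements hold.

\textup{1)} Each block is a maximal factor with period $P$, and each special square lies in a block.

\textup{2)} Each overlap of period less than $q$ has period $P$ and lies in a block. In particular, $Z$ is primitive.

\textup{3)} If a factor longer than $q$ has a period $Q<q$, then $Q=q-P$ and the factor lies in $[kq-Q,kq+Q]$ for some $k$.
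\end{lemma}

\begin{proof}
1) The blocks are maximal because $J$ is overlap-free. A special square crossing a boundary would share at least $P$ letters with a block and would extend it.

2) Let $[g,h]$ be an overlap of period $Q<q$. If it lies in a block, then $Q=P$ by Lemma~\ref{simple}, the Fine--Wilf theorem, and the inequality $q<3P$. Otherwise we may assume $g<0<h$. As $J$ is overlap-free, we may also assume by symmetry that $h>2P$. If $Q\le2P$, then Lemma~\ref{simple},~3) applied to $[0,2P+1]$ gives $Q\in\{P,2P\}$. Then the letters number $0$ and $P$ are equal, contrary to 1). So every overlap of period at most $2P$ has period $P$. If $Q>2P$, then $h-g>q$, and Observation~\ref{compl} gives an overlap of period $q-Q<P$, which is impossible.

3) Let the factor be $[g,h]$. By Observation~\ref{compl} and statements 1), 2), we have $q-Q=P$, and $[g+Q,h+P]$ lies in a block $[kq,kq+q]$.
\end{proof}

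A \emph{framed block} is a factor $VZV'$ of a compound cycle, where $V$ is a nonempty proper suffix of $(YX)^2$ and $V'$ is a nonempty proper prefix of $(XY)^2$. A factor that does not contain the junction lies, after a translation, in $[1-2P,\,q+2P-1]$. If its length is at least $2q$, it is therefore a framed block.

Simple and compound cycles are called \emph{admissible}. By Lemma~\ref{simple},~1), no cycle is of both kinds.

\subsection{Bases and reduction}

We define the \emph{bases} of an admissible cycle of period $q$. If the cycle is simple, they are its factors of length $2q$. If it is compound, they are the junction and the framed blocks of length $2q$. The framed blocks are called \emph{long} bases; all other bases are overlap-free and are called \emph{short}. Every factor of length $2q$ contains a base of the cycle.

For a base $T$ of this cycle put $\pi(T)=q$, and let $T^+$ be the word of length $|T|+q$ that has period $q$ and begins with $T$. It also ends with $T$. The words $T^+$ are called \emph{redexes}.

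\begin{lemma}\label{bases}
Let $T$ be a base.

\textup{1)} The least period of $T$ is $\pi(T)$, and $|T|>\pi(T)$. Hence $T$ determines its cycle, and any other cycle containing $T$ has period greater than $\pi(T)$.

\textup{2)} If an admissible cycle contains $T^+$, or if $T$ is long and the cycle contains $T$, then it is the cycle of $T$.

\textup{3)} Let $E\ne\lambda$ and let $TE$ have period $\pi(T)$. Then $TE$ contains an overlap, and no base ends with $TE$. The symmetric statement holds for $ET$.
\end{lemma}

\begin{proof}
1) This is clear for squares of primitive words. For the junction we have $|J|=4P>q$, and a smaller period would give $4P\le2(q-P)$ by Lemma~\ref{compound},~3), which is false.

2) Suppose that the given cycle has period $q>\pi(T)$. The word $T^+$ contains an overlap of period $\pi(T)$. So if the cycle contains $T^+$, it is compound, $\pi(T)=P$, and $T^+$ lies in a block. Then the cycle of $T$ is the simple cycle $(XY)^\infty$, and $|T^+|=3P>q$, a contradiction. If $T$ is long, then its block is a maximal periodic factor of exponent greater than~2. By Lemmas~\ref{simple} and~\ref{compound} it is a block of any admissible cycle containing $T$.

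3) If $T$ is a junction $(Y_1X_1)^2(X_1Y_1)^2$, then $(X_1Y_1)^2$ followed by the first letter of $E$ is an overlap. For the other bases $TE$ ends with an overlap. So only a long base $VZV'$ could end with $TE$; let $P$ and $q$ refer to its cycle. If $T$ is a short square, then $TE$ ends with an overlap of period less than $q$. This overlap has length $2P+1$ and lies in a block, contrary to $|V'|<2P$. If $T$ is a junction, then by Lemma~\ref{compound} both its halves are special squares of $Z^\infty$. They must both lie in $Z$, so $T$ is not overlap-free. If $T$ is long, then $|T|=2q$ by 2), and there is no room for $E$.
\end{proof}

\begin{lemma}\label{content}
Let $T$ be a short base and let $D^2$ be a nonempty overlap-free square.

\textup{1)} If the cycle of $T$ contains $D^2$, then $T$ contains the square of a conjugate of $D$.

\textup{2)} If $D^2$ is a proper prefix of $T$, then $|T|\ge2|D^2|$.
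\end{lemma}

\begin{proof}
Let $T=Z^2$ and let $D^2$ occur in $Z^\infty$. By Lemma~\ref{simple},~2), either $D$ is a conjugate of $Z$, or $|D^2|\le|Z|$. This gives both statements.

Let $T=(YX)^2(XY)^2$. An overlap-free factor of the cycle either crosses a boundary, and then lies in a junction, or lies in a block. In the latter case we apply 1) to the base $(XY)^2$. This proves 1). If 2) fails, then $(YX)^2$ is a proper prefix of $D^2$. Applying 2) to the base $D^2$, we get $|D^2|\ge|T|$, a contradiction.
\end{proof}

We write $AT^+B\to ATB$ for any base $T$ and any words $A$, $B$, and denote by $\approx$ the congruence generated by $\to$. Each such \emph{reduction} is an application of (R1) or (R2), so $\approx$ is contained in $\sim$. A word without redexes is \emph{irreducible}.

\begin{proposition}\label{confl}
Every word $W$ is $\approx$-equivalent to exactly one irreducible word $\nf(W)$, and $W$ reduces to it.
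\end{proposition}

\begin{proof}
Reductions shorten words, so by Newman's lemma it suffices to prove local confluence. Note that deleting $\pi$ consecutive letters from a factor with period $\pi$ gives the same word wherever they are deleted.

Take two redexes $T_1^+$, $T_2^+$ in a word. If one contains the other, they have the same cycle by Lemma~\ref{bases},~2), and the two reductions give the same word. Otherwise let $T_1^+$ start first, and let the redexes share $\ell\ge0$ letters. If $\ell\le\min\{|T_1|,|T_2|\}$, delete the first period of $T_1^+$ and the last period of $T_2^+$. Each deletion leaves the other redex intact, so the reductions commute. The cases $|T_1|<\ell\le|T_2|$ and $|T_2|<\ell\le|T_1|$ are excluded by Lemma~\ref{bases},~3). If $\ell>\max\{|T_1|,|T_2|\}$, each base occurs in the other redex, so $\pi(T_1)=\pi(T_2)$. Then the union of the redexes has this period, and again the two results coincide.
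\end{proof}

\subsection{Free letters and good words}

An occurrence $[a,b]$ of a short base $T$ \emph{frees} the letter number $k>b$ if $[a,k]$ has period $\pi(T)$. Such a letter is called \emph{right-free}. \emph{Left-free} letters are defined symmetrically. By Lemma~\ref{bases},~3), the factor $[a,k]$ contains an overlap. We shall often use the consequence that \emph{an overlap-free factor ending at $k$ is a proper suffix of $[a,k]$}, and hence is a factor of the cycle of $T$.

Consider a finite or infinite word without redexes in which the periods of bases are bounded. The \emph{right chain} of a position $b_0$ is defined as follows. If the letter number $b_{l-1}$ is right-free, let $T_l=[a_l,b_l]$ be a base that frees it, chosen with the least $b_l$ and, subject to this, as short as possible. Otherwise the chain stops.

\begin{observation}\label{chain}
We have $b_{l-1}-b_l<\pi(T_l)$. If $T_{l+1}$ exists, then $T_l$ is a factor of its cycle and $\pi(T_l)<\pi(T_{l+1})$. In particular, the chain is finite.
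\end{observation}

The first inequality holds because there are no redexes. The base $T_l$ is an overlap-free factor ending at $b_l$, so it lies in $[a_{l+1},b_l]$. If the two periods were equal, $T_{l+1}$ would free the letter $b_{l-1}$, contrary to the choice of $T_l$.

Let $N\ge1$. A finite word $W$ is \emph{$N$-good} if $W=LMR$, where
\begin{itemize}
\item[--] all letters of $L$ are left-free in $W$ and all letters of $R$ are right-free in $W$, by means of bases of period at most $N$;
\item[--] $M$ is an overlap-free word of length at most $N$, or a factor of an admissible cycle of period at most $N$.
\end{itemize}
A word is \emph{good} if it is $N$-good for some $N$.

\begin{lemma}\label{good}
\textup{1)} Every base $T$ occurring in an $N$-good word has $\pi(T)\le N$.

\textup{2)} Factors of $N$-good words are $N$-good.

\textup{3)} If $T$ is a base, $AT$ is $N$-good, and $TE$ has period $\pi(T)$, then $ATE$ is $N$-good.

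\textup{4)} There are finitely many irreducible $N$-good words.
\end{lemma}

\begin{proof}
1) Suppose that the last letter of $T$ is in $R$. By Lemma~\ref{bases},~3), a base freeing it starts before $T$. So $T$ is a factor of a cycle of period at most $N$. The same holds if the first letter of $T$ is in $L$. Otherwise $T$ lies in $M$.

2) By symmetry it suffices to delete the first letter of $W=LMR$. Fix a freeing base for each letter of $R$. If none of these bases starts at $0$, the factorization is inherited. Otherwise let $k$ be the last letter whose base starts at $0$. We take $[1,k]$ as the new middle part and $\lambda$ as the new left part.

3) Let $AT=LMR$. If $T$ is short, we append $E$ to $R$, using 1). Let $T$ be long. By Lemma~\ref{bases},~3), its first letter is not in $L$. If $R=\lambda$, then $M$ contains $T$ and so is a factor of the cycle of $T$, by Lemma~\ref{bases},~2). We then append $E$ to $M$. If $R\neq\lambda$, a base freeing the last letter starts before $T$. By Lemma~\ref{bases},~2) it has the same cycle as $T$, so it frees all letters of $E$.

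4) By 1) and Observation~\ref{chain}, $|L|,|R|<N^2$. Also $|M|<3N$, since a factor of length $3q$ of an admissible cycle of period $q$ contains a redex.
\end{proof}

Put $\N_N=\{W\in\Sigma^*\mid \nf(W)\text{ is $N$-good}\}$. This set is a union of finitely many $\approx$-classes.

\begin{lemma}\label{factor}
The set $\N_N$ is closed under taking factors.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $Wc\in\N_N$ implies $W\in\N_N$ for a letter $c$. We may assume that $W$ is irreducible. If $Wc$ is irreducible as well, we apply Lemma~\ref{good},~2). Otherwise $Wc=AT^+$ for a base $T$. The word $AT$ is a prefix of $W$, so $AT=\nf(Wc)$ is $N$-good. Hence $W$ is $N$-good by Lemma~\ref{good},~3).
\end{proof}

\section{Cycles without redexes}\label{cyc}

The next statement says that good words contain no squares that our reductions fail to account for.

\begin{proposition}\label{main}
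Let $\C$ be a cycle of period $p$ that contains no redex. Then no factor of $\C$ of length $2p$ is good.
\end{proposition}

\begin{proof}
The cycle $\C$ is not admissible, so all bases in it have period less than $p$. Suppose that $[-p,p]=LMR$ is good. From now on, freeness refers to $\C$.

Let $T_1,\dots,T_m$, where $T_l=[a_l,b_l]$ and $m\ge0$, be the right chain of $b_0=p$, and put $j=b_m$. The letters $j+1,\dots,p$ are right-free and the letter $j$ is not. By periodicity, $j>0$. Symmetrically, the left chain of the position $0$ consists of $m'\ge0$ bases and yields a number $i$ with $0\le i<p$, such that the letters $1,\dots,i$ are left-free and the letter $i+1$ is not. Put
\[
S=[i-p,\,j].
\]
The first letter of $S$ is not left-free and the last one is not right-free, so $S$ lies in $M$. Each of Steps 2--5 below has a symmetric version for the left chain.

\medskip\noindent\textbf{Step 1.} \emph{The word $S$ is either overlap-free or a framed block of a compound cycle of period $q<p$.}

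Suppose that $S$ contains an overlap. Then $S$ is a factor of an admissible cycle, of period $q$ say. If this cycle were simple, we would have $|S|>2q$, and the last letter of $S$ would be right-free. So the cycle is compound. If $S$ contained the junction, it would be equal to it, because its end letters are not free. So $S$ contains no junction, and if $|S|\ge2q$, it is a framed block. If $|S|<2q$, an overlap in $S$ lies in a block. The word $S$ cannot end inside this block or at its end, since its last letter would then be freed by a special square. The same applies on the left, so $S$ is again a framed block.

The word $S$ has period $p$, is longer than $q$, and contains a block. So $p\ge q$ by Lemma~\ref{compound},~3). Finally, $p\ne q$ because $\C$ is not admissible.

\medskip\noindent\textbf{Step 2.} \emph{Let $0\le l\le m$. Suppose that a block $(XY)^2X$ of some compound cycle occurs in $\C$ and ends at $r$, and that $[r,b_l]$ is a nonempty proper prefix of $(XY)^2$. Then no special square of that cycle ends at a position $k$ with $r<k\le p$.}

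Put $P=|XY|$. The case $k\le b_l$ is excluded by Lemma~\ref{compound},~1). So let $b_h<k\le b_{h-1}$, where $1\le h\le l$. The square is overlap-free, and hence is a factor of the cycle of $T_h$. By Lemma~\ref{content},~1), $T_h$ contains a special square. By Observation~\ref{chain} and the same lemma, so do $T_{h+1},\dots,T_l$.

The base $T_l$ is overlap-free and ends at $b_l>r$, so it lies in $[r-2P,b_l]$. The only special square there is $[r-2P,r]$, which is thus a proper prefix of $T_l$. Lemma~\ref{content},~2) gives $|T_l|\ge4P$, whereas $b_l-r<2P$. This is a contradiction.

\medskip\noindent\textbf{Step 3.} Call an overlap \emph{primary} if deleting its last letter leaves an overlap-free square. \emph{If $[g,h]$ is a primary overlap and $j<h\le p$, then $g<i$.}

Otherwise $[g-p,h-p]$ lies in $S$, so $S$ is a framed block. In its cycle every factor of length $2q$ contains an overlap, so our overlap has period less than $q$. By Lemma~\ref{compound},~2) it ends with a special square. Thus a special square ends at $h$, contrary to Step~2 applied to the block of $S$ with $l=m$.

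\medskip\noindent\textbf{Step 4.} \emph{All the bases $T_1,\dots,T_m$ are squares.}

Suppose that $T_l=(YX)^2(XY)^2=[g-2P,g+2P]$, where $P=|XY|$. Put $r=g+\pi(T_l)$. The shorter base $(XY)^2=[g,b_l]$ does not free the letter $b_{l-1}$, so $b_{l-1}>r$. Hence $[g,r]=(XY)^2X$ is a maximal factor of $\C$ with period $P$. Since $T_l^+$ does not occur, $[r,b_{l-1}]$ is a nonempty proper prefix of $(XY)^2$. The special square $(YX)^2$ ends at $g$, and therefore also at $g+p>r$. Step~2 now gives $g+p>p$, that is, $g\ge1$.

The overlap $[r-2P-1,r]$ is primary and $j<r<p$. So $g\le r-2P-1<i$ by Step~3. Thus the letter $g$ is left-free; let $T'=[a',b']$, where $a'\ge g$, be a base freeing it. The factor $[g-1,g+2P]$ of $T_l$ is overlap-free, so $b'>g+2P$. Hence $[g-1,g+2P+1]$ is a factor of the cycle of $T'$. This factor contains an overlap with least period $P$, but does not itself have period $P$. By Lemmas~\ref{simple} and~\ref{compound}, the cycle of $T'$ is compound, and it has a block with period $P$ starting at $g$.

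So $T'$ is a junction, centred at a boundary to the right of $g$. Therefore $[g,b']$ contains the whole block starting at $g$ and the first $2P$ letters of the next one. By maximality this block is $[g,r]$. Consequently $[g-2P,r+2P]=T_l^+$, a contradiction.

\medskip\noindent\textbf{Step 5.} \emph{We have $m\le1$.}

Suppose that $m\ge2$, and put $\pi_1=\pi(T_1)$, $\pi_2=\pi(T_2)$. The factor $[a_2,b_1]$ of the simple cycle of $T_2$ is longer than $2\pi_2$ and ends with $T_1$. By Lemma~\ref{simple},~2), $|T_1|\le\pi_2$. So $T_1$ also occurs $\pi_2$ positions earlier, and hence also $e=p-\pi_2$ positions later. If $b_1+e\le p$, then the factor $[a_1,p]$, which has period $\pi_1$, contains two occurrences of $T_1$ and hence contains $T_1^+$. So $b_1>\pi_2$, and therefore $a_1\ge1$.

The overlap $[a_1,b_1+1]$ is primary, so $a_1<i$ by Step~3. Thus the letter $a_1$ is freed by a base $T'$ of the left chain, and the cycle of $T'$ is simple by Step~4. The factor $[a_1-1,b_1]$ of the cycle of $T_2$ has length at most $\pi_2+1$, so it is overlap-free. Hence $T'$ ends after $b_1$, and $[a_1-1,b_1+1]$ is a factor of the cycle of $T'$. By Lemma~\ref{simple},~1), $\pi(T')=\pi_1$. But then $[a_1-1,b_1]$ is an overlap, a contradiction.

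\medskip\noindent\textbf{Step 6.} \emph{The remaining cases.}

If $m=m'=0$, then $S=[-p,p]$. It is not overlap-free, since $\C$ is not simple. It is not a framed block either, since the square of a primitive word has no period $q<p$. So by symmetry we may assume $m=1$.

Put $\pi=\pi(T_1)$. Then $T_1=[j-2\pi,j]$ and $0<p-j<\pi$. Let $[\rho,\sigma]$ be the maximal factor with period $\pi$ containing $T_1$; we have $\sigma\ge p$. If $m'=1$, we similarly have a square $T_1'=[i,i+2\pi']$ with $0<i<\pi'$, lying in a maximal factor $[\rho',\sigma']$ with period $\pi'$, where $\rho'\le0$.

Whenever $S$ is a framed block, let $X,Y,P,q$ refer to its cycle. In that case $T_1$, being overlap-free, is a suffix of $S$ shorter than $4P$. Hence $\pi<q$, and Lemma~\ref{compound},~3) yields
\begin{equation}\label{big}
2\pi>q\ \Longrightarrow\ \pi=q-P\text{ and $T_1$ is centred at a boundary.}
\end{equation}

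We claim that
\begin{equation}\label{cross}
\rho<0\ \Longrightarrow\ i\ge\pi .
\end{equation}
Let $\rho<0$ and $i<\pi$, and put $e=p-\pi<j$. By Observation~\ref{compl}, $[-1-e,e]$ is an overlap of period $e$, and it lies in $S$. So $S$ is a framed block. Since $|S|<3q$, Lemma~\ref{compound},~2) and the Fine--Wilf theorem give $e=P$ or $e=q$. If $e=P$, then $\pi=p-P>q-P>q/2$, contrary to~\eqref{big}. If $e=q$, then $|S|>2q>q+\pi=p$, so $i<j$. The whole word $S$ has period $e$, so $[i-\pi,j+\pi]$ has period $\pi$ by Observation~\ref{compl}. Then $[j-2\pi,j+\pi]=T_1^+$, which is impossible. This proves~\eqref{cross}. Symmetrically, if $m'=1$ and $\sigma'>p$, then $p-j\ge\pi'$.

Suppose that $\rho<0$. Then $m'=1$ and $\pi'>i\ge\pi>p-j$, whence $\sigma'\le p$. So $T_1'$ lies in $[0,p]$ and has the period $\pi<\pi'$, contrary to Lemma~\ref{bases},~1). Thus $\rho\ge0$. By the symmetric argument, $\sigma'\le p$ if $m'=1$.

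Step~3, applied to the primary overlap $[p-2\pi-1,p]$, gives $i>\rho\ge0$. So $m'=1$, and $T_1'$ frees the letter $\rho+1$. The square $[\rho,\rho+2\pi]$ is overlap-free, so $T_1'$ ends after it. Hence the overlap $[\rho,\rho+2\pi+1]$ is a factor of the simple cycle of $T_1'$, and $\pi'=\pi$. It follows that $[\rho',\sigma']=[\rho,\sigma]=[0,p]$. Here $2\pi<p<3\pi$, so $[0,p]=(X_0Y_0)^2X_0$ with $X_0,Y_0\in\Sigma^+$ and $|X_0Y_0|=\pi$. By the choice of the chains, $j=2\pi$ and $i=p-2\pi$. Therefore
\[
S=[-2\pi,2\pi]=(Y_0X_0)^2(X_0Y_0)^2 .
\]

If $S$ is overlap-free, then $\C$ is compound, a contradiction. So $S$ is a framed block. If $2\pi>q$, then both halves of $S$ are centred at boundaries, by~\eqref{big} and its symmetric version. Then $q$ divides $2\pi$, although $q<2\pi<2q$. If $2\pi\le q$, put $d=p-q$, so that $0<d<\pi$. By Observation~\ref{compl}, the factor $[q-2\pi,2\pi+d]$ has period $d$. It lies in $[0,p]$ and has length $4\pi-q+d>\pi$. This contradicts Lemma~\ref{simple},~2) for the cycle of $T_1$, and the proof is complete.
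\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{pf}

\begin{lemma}\label{square}
If $Z^2\in\N_N$, then $Z^2\approx Z^3$.
\end{lemma}

\begin{proof}
We use induction on $p=|Z|\ge1$. If $Z$ is a proper power of a word $D$, then $D^2\in\N_N$ by Lemma~\ref{factor}, so $D^2\approx D^3$ and we are done. Let $Z$ be primitive. If $Z^\infty$ had no redex, then $Z^2$ would be irreducible and hence good, contrary to Proposition~\ref{main}. So $Z^\infty$ contains a redex $T^+$; put $\pi=\pi(T)\le p$. If $\pi=p$, the cycle is admissible, $Z^2$ contains one of its bases, and $Z^3\to Z^2$.

Let $\pi<p$. By the Fine--Wilf theorem, $|T|<p$. Choose the numbering so that $T^+$ starts at $0$ and $Z^2=[c,c+2p]$ with $0<c\le p$. Write $[0,p]=AB$ with $|A|=\pi$. Then $T^+=AT$. Since $T$ starts both at $\pi$ and at $p$, it is a prefix of $BT$, and so $BT$ has period $|B|$. If a word $F$ begins with $T$, then $AF\to F$, and $BF$ also begins with $T$.

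For $k\ge0$, call the $\pi$ letters of $[kp+|T|,\,kp+|T|+\pi]$ the \emph{$k$-th group}. Put $g=\max\{c,\pi\}$, and let $h\le c+2p$ be the largest position that is not strictly inside a group. Let the $k$-th group be the last one ending at or before $h$; it exists because $|T|+\pi<2p$. Then
\[
[\pi,h]=(BA)^kF,\qquad [\pi,h+p]=(BA)^{k+1}F,
\]
where $F$ is a prefix of $BT$ that begins with $T$. These words reduce to $B^kF$ and $B^{k+1}F$, and the reductions do not involve the first $|B|$ letters.

The number $k\pi+(c+2p-h)$ counts the letters of the groups $1,2,\dots$ lying before the position $c+2p$. It is at most $2\pi$, and at most $\pi$ if $c<\pi$. Hence
\[
h-g-k\pi\ \ge\ 2p-2\pi\ =\ 2|B| .
\]
Delete the first $g-\pi\le|B|$ letters from the two reductions above. We obtain
\[
[g,h]\approx D^2E,\qquad [g,h+p]\approx D^3E
\]
for a conjugate $D$ of $B$ and some word $E$. Since $[g,h]$ is a factor of $Z^2$, Lemma~\ref{factor} gives $D^2\in\N_N$. By induction $D^2\approx D^3$. Thus $[g,h]\approx[g,h+p]$, and so $Z^2\approx Z^3$.
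\end{proof}

If one of the words $AZ^2B$, $AZ^3B$ belongs to $\N_N$, then $Z^2\in\N_N$, and the two words are $\approx$-equivalent by Lemma~\ref{square}. Consequently, \emph{$\N_N$ is a union of $\sim$-classes, and $\sim$ coincides with $\approx$ on it.}

An overlap-free word of length at most $N$ is irreducible and $N$-good. In view of Lemma~\ref{factor}, every tame word $W$ therefore belongs to some $\N_N$.

1) By Proposition~\ref{confl}, every word of $[W]$ reduces to $\nf(W)$, which is thus the unique shortest word of $[W]$. The rules (R1) and (R2) preserve the class and shorten words. A word to which they do not apply is irreducible, so it equals $\nf(W)$.

2) The factors of the words from $[W]$ lie in $\N_N$, which consists of finitely many classes. The complement of $\N_N$ is an ideal or is empty. Merging it into a single class, we obtain a congruence of finite index having $[W]$ as a class. Hence $[W]$ is regular.

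3) Apart from the words $ccc$, every left-hand side of (R1) or (R2) has an overlap as a proper factor. So an almost overlap-free word of $[W]$ is either some $ccc$, or is irreducible and equals $\nf(W)$. Theorem~\ref{T1} is proved.

\section{Algorithm Reduce}\label{alg}

\noindent\textbf{Algorithm Reduce.}\\
\textit{Input.} A word $U$.\\
\textit{Output.} A word $V\sim U$ to which neither (R1) nor (R2) applies.\\
\textbf{Step 0.} Let $V:=\lambda$.\\
\textbf{Step 1.} If all letters of $U$ have been read, return $V$ and stop.\\
\textbf{Step 2.} Append the next letter of $U$ to $V$.\\
\textbf{Step 3.} If $V$ ends with a left-hand side of (R1) or (R2), apply that rule once. Go to Step 1.\\
\textbf{End.}

\begin{lemma}\label{time}
Algorithm Reduce is correct and can be run in time $O(n^2)$, where $n=|U|$.
\end{lemma}

\begin{proof}
The right-hand side of each rule is a proper prefix of its left-hand side. So an application of a rule on Step~3 leaves a prefix of the previous value of $V$. By induction, no rule applies to $V$ on Step~1.

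It remains to perform Step~3 in time $O(n)$. Let $z(d)$ be the length of the longest suffix of $V$ having period $d$. All these numbers can be computed in linear time~\cite{ML}. Rule (R1) applies to a suffix if and only if $z(d)\ge3d$ for some $d$.

If it does not apply, then $V$ is cube-free, and the roots of its square suffixes are primitive. By the three squares lemma~\cite{CR}, the lengths of any three such roots $P_1<P_2<P_3$ satisfy $P_3\ge P_1+P_2$. Hence the sum of all these lengths is $O(n)$. For each square suffix $B^2$ with $|B|=P$, we check in time $O(P)$ whether it is preceded by a square $A^2$ with $|A|=P$, and whether $z(q)\ge q+4P$ for some $q$ with $2P<q<3P$.

These conditions are necessary for (R2) to apply to a suffix with $XY=B$. They are also sufficient. Indeed, they imply that $V$ ends with $A^2ZB^2$, where $|Z|=q$ and $Z$ begins with $B^2$ and ends with $A^2$. The two squares share more than $P$ letters of $Z$, so $Z$ has period $P$. Thus $Z=(XY)^2X$, $B=XY$, and $A=YX$.
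\end{proof}

Now run the algorithm on two words, at least one of which is tame. If the outputs are equal, the words are equivalent. If the words are equivalent, the outputs are equal by Theorem~\ref{T1},~1). This proves Theorem~\ref{T2}. The algorithm also finds an almost overlap-free word equivalent to an arbitrary input whenever one exists, since the output is then such a word.

We have not settled the word problem or Brzozowski's conjecture for arbitrary words, and the two rules do not suffice there. Put $Z=cababa$, $U=Zcabab$, and $V=ZU$. Then
\[
U\sim Uab=Z^2b\sim Z^3b=Vab\sim V,
\]
but neither rule applies to $U$ or to $V$. The general case requires further bases, such as this word $U$, and an analogue of Proposition~\ref{main} for them.

\end{document}
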